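\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\title[Complemented subspaces and regular bases]
{Complemented subspaces of nuclear Fr\'echet spaces \\ with a regular basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every complemented subspace of a nuclear Fr\'echet space with a regular basis has a basis. This solves Pe{\l}czy\'nski's problem for the whole class of regular bases. Earlier solutions required additional growth conditions, such as Dragilev's $(d_1)$ or $(d_2)$. Moreover, every continuous projection in such a space is similar to a coordinate projection. The proof extends the given scale of weights by interpolation weights of variable order.
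\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A basis turns a nuclear Fr\'echet space into a weighted sequence space and is therefore a principal tool in the study of such spaces. Not every nuclear Fr\'echet space has a basis \cite{ZM}. In 1970, A.~Pe{\l}czy\'nski \cite{Pel} asked whether, among these spaces, the existence of a basis passes to complemented subspaces.

A natural setting for this question is the class of spaces with a regular basis, introduced by M.~M.~Dragilev \cite{Dra}. It contains all nuclear power series spaces. For this class, the companion problem of uniqueness of bases was solved fifty years ago by L.~Crone and W.~Robinson \cite{CR} and by V.~P.~Kondakov \cite{Kon74}. Bases in complemented subspaces, however, have been found only under additional conditions. Power series spaces of finite type were treated by B.~S.~Mityagin and G.~M.~Henkin \cite{Mit,MH}, who diagonalized a single couple of Hilbert norms. Further cases are due to E.~Dubinsky and D.~Vogt \cite{DV}, J.~Krone \cite{Kro}, and Kondakov and A.~I.~Efimov \cite{Kon03,KE}, among others. The strongest results known to us concern Dragilev's two classes. A.~K.~Dronov \cite{Dro} treated the class $(d_2)$. Dronov and V.~M.~Kaplitskii \cite{DK} treated regular bases of class $(d_1)$, which covers the space of rapidly decreasing sequences; see also Vogt's version \cite{Vogt} for closed-range operators.

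Our purpose is to solve Pe{\l}czy\'nski's problem for all regular bases, with no growth condition. Spaces without a regular basis are not considered here.

We start from an idea of V.~A.~Mikhailets and A.~A.~Murach \cite{MM}. Using V.~I.~Ovchinnikov's theorem \cite{Ovc}, they extended the Sobolev scale by all its interpolation Hilbert spaces. The weights so obtained include the functions $\exp\int_1^t\varepsilon(\tau)\,d\tau/\tau$ with bounded $\varepsilon$, which follow one member of the scale for a while and then switch to another. We extend a regular scale of weights in the same way. A continuous projection need not be bounded in any of the original norms. But if the weight switches at the right moments, the loss of order turns into a numerical constant, and this passage can be reversed. We then construct a basis with the help of the generating operators of infinitely many Hilbert couples from the extended scale. The interpolation estimates we need are proved directly.

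Section~\ref{sec2} contains the definitions and the main results, Theorems \ref{th1} and \ref{th2}. In Section~\ref{sec3} we collect three facts on projections in Hilbert spaces. The extended scale is introduced in Section~\ref{sec4} and is used in Section~\ref{sec5} to build two nested families of subspaces. Section~\ref{sec6} combines them into a basis. Section~\ref{sec7} gives an example to which the theorems on $(d_1)$ and $(d_2)$ do not apply.

\section{K\"othe spaces and the main results}\label{sec2}

The scalars are real or complex. Let $0<a_k(n)\le a_{k+1}(n)$ for integers $k\ge0$ and $n\ge1$. The K\"othe space $\lambda(a)$ is the Fr\'echet space of all sequences $x=(x(n))_{n\ge1}$ such that
\[
|x|_k:=\sum_{n}|x(n)|\,a_k(n)<\infty\quad\text{for every }k.
\]
The matrix $a$ is called \emph{regular} if $a_{k+1}(n)/a_k(n)$ is nondecreasing in $n$ for every $k$. A basis $(e_n)$ of a Fr\'echet space $E$ is called regular if the matrix $a_k(n):=\|e_n\|_k$ is regular for some increasing fundamental sequence of norms on $E$. We use the following known facts.

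\begin{proposition}\label{known}
Let $E$ be a nuclear Fr\'echet space with a regular basis $(e_n)$, and let $a$ be the above matrix.
\begin{enumerate}
\item[(i)] The coefficient map is an isomorphism of $E$ onto $\lambda(a)$. For every $k$ there is an $l$ such that $\sum_n a_k(n)/a_l(n)<\infty$.
\item[(ii)] For every basis $(f_n)$ of $E$ there are a permutation $\pi$, nonzero scalars $c_n$, and an automorphism $U$ of $E$ such that $Ue_n=c_nf_{\pi(n)}$ for all $n$.
\end{enumerate}
\end{proposition}

Assertion (i) consists of the Dynin--Mityagin theorem and the Grothendieck--Pietsch criterion \cite[Chap.~28]{MV}. Assertion (ii) is the theorem of \cite{CR,Kon74}; it is needed only for Theorem~\ref{th2}.

\begin{theorem}\label{th1}
Every complemented subspace of a nuclear Fr\'echet space with a regular basis has a basis.
\end{theorem}

\begin{theorem}\label{th2}
Let $P$ be a continuous projection in a nuclear Fr\'echet space $E$ with a regular basis $(e_n)$. Then there are a set $N\subseteq\mathbb N$ and an automorphism $U$ of $E$ such that
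\[
U^{-1}PU\Bigl(\sum_{n}x(n)e_n\Bigr)=\sum_{n\in N}x(n)e_n .
\]
In particular, every infinite-dimensional complemented subspace of $E$ has a regular basis.
\end{theorem}

\begin{remark}\label{rem1}
Dragilev's conditions, which we do not assume, are
\[
(d_1)\quad\exists p\ \forall k\ \exists l:\ \sup_n\frac{a_k^2(n)}{a_p(n)a_l(n)}<\infty;\qquad
(d_2)\quad\forall p\ \exists k\ \forall l:\ \inf_n\frac{a_k^2(n)}{a_p(n)a_l(n)}>0 .
\]
Both are isomorphic invariants of nuclear K\"othe spaces. They are the matrix forms of the properties (DN) and $(\overline\Omega)$ of \cite[Chap.~29]{MV}.
\end{remark}

Both theorems will be proved in Section~\ref{sec6}.

\section{Auxiliary abstract results}\label{sec3}

Projections are bounded but need not be orthogonal. Let $X$ be a Hilbert space with a couple of equivalent Hilbert norms $\|\cdot\|_0$ and $\|\cdot\|_1$, and let $\rho>0$ and $A\ge1$. We say that a projection $Q$ \emph{splits} the couple at $\rho$ with constant $A$ if
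\[
\|Q\|_{0\to0}\le A,\quad \|Q\|_{1\to1}\le A,\quad \|Q\|_{0\to1}\le A\rho,\quad \|I-Q\|_{1\to0}\le A/\rho .
\]
We say that a subspace $V$ is \emph{adapted} to the couple at $\rho$ with constant $A$ if
\[
\|v\|_1\le A\rho\|v\|_0\quad(v\in V),\qquad \dist_0(x,V)\le A\rho^{-1}\dist_1(x,V)\quad(x\in X).
\]
It suffices to check the last inequality with $\|x\|_1$ instead of $\dist_1(x,V)$, since $x$ can be replaced by $x-v$ with $v\in V$. Hence the range of a splitting projection is adapted, with the same $\rho$ and $A$. For the same reason we have the following.
\begin{enumerate}
\item[(S)] Let $V'\subseteq V\subseteq V''$ and $\rho'\le\rho\le\rho''$. If $V'$ and $V''$ are adapted at $\rho'$ and $\rho''$ respectively, with constant $A$, then $V$ is adapted at $\rho$ with constant $A\rho''/\rho'$.
\end{enumerate}

\begin{proposition}\label{prop1}
Let $Q'$ and $Q''$ split the couple at $\rho'\le\rho''$ respectively, with constant $A$, and let $\ran Q'\subseteq\ran Q''$. Then there are projections $N_\rho$, $\rho'\le\rho\le\rho''$, such that $N_\rho$ splits the couple at $\rho$ with constant $3A^2$, and the spaces $\ran N_\rho$ increase with $\rho$ and lie between $\ran Q'$ and $\ran Q''$.
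\end{proposition}

\begin{proof}
Since $Q''Q'=Q'$, the operators $Q'Q''$ and $R:=(I-Q')Q''$ are projections that annihilate each other. Both norms of $R$ are at most $2A^2$. Consider the generating operator of the couple restricted to $\ran R$, that is, the positive operator $\mathcal J$ in $(\ran R,\|\cdot\|_0)$ such that $\|\mathcal Jx\|_0=\|x\|_1$. Its spectral projection $\Theta_\rho$ for $[0,\rho]$ splits the restricted couple at $\rho$ with constant~$1$. Set $N_\rho:=Q'Q''+\Theta_\rho R$. This is a projection onto $\ran Q'\oplus\ran\Theta_\rho$, and $I-N_\rho=(I-Q'')+(I-\Theta_\rho)R$. The four estimates follow from these two formulas.
\end{proof}

The next fact is a standard kind of perturbation argument.

\begin{proposition}\label{prop2}
Let $\Pi$, $N'$, and $N''$ be projections in a Hilbert space, of norm at most $A\ge1$, with $\ran N'\subseteq\ran N''$. Suppose that
\[
\|(I-\Pi)N'\|\le\varepsilon,\qquad\|(I-N'')\Pi\|\le\varepsilon,\qquad\varepsilon\le(8A^2)^{-1}.
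\]
Then there is a projection $Q$ such that $\ker Q=\ker\Pi$, $\ran N'\subseteq\ran Q\subseteq\ran N''$, and $\|Q-\Pi\|\le16A^3\varepsilon$.
\end{proposition}

\begin{proof}
Set $U_1:=I-N''(I-\Pi)N'$ and $U_2:=I-(I-N'')\Pi$. Then $\|U_1^{-1}\|\le2$ and $\|U_1^{-1}U_2-I\|\le4A\varepsilon$. The operator $U:=I+(U_1^{-1}U_2-I)\Pi$ is the identity on $\ker\Pi$, and $\|U-I\|\le4A^2\varepsilon\le1/2$. Thus $Q:=U\Pi U^{-1}$ has the required kernel and satisfies the norm estimate. Its range is that of $U\Pi=U_1^{-1}N''\Pi$. This range lies in $\ran N''$, because $U_1^{-1}$ preserves $\ran N''$. It contains $\ran N'$, because $U_1N'=N''\Pi N'$.
\end{proof}

The last fact is a quantitative form, for operators, of the two-sided exchange property of D.~Khurana, T.~Y.~Lam, and P.~P.~Nielsen \cite{KLN}.

\begin{proposition}\label{prop3}
Let $\mathcal B$ be the algebra of bounded operators in a Hilbert space, let $T\in\mathcal B$, and set $Z:=T-T^2$. Then there is a projection $Q$ such that $Q-T\in Z\mathcal B\cap\mathcal BZ$ and $\|Q\|\le(2+\|T\|)^{c}$, where $c$ is an absolute constant.
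\end{proposition}

\begin{proof}
The operator $S:=3T^2-2T^3$ satisfies
\begin{equation}\label{poly}
S-T=Z(2T-I),\qquad S-S^2=Z^2(3I+4Z).
\end{equation}
Let $D$ be the positive square root of $SS^*+(I-S)(I-S)^*\ge I/2$. Let $\Theta$ be the spectral projection of $M:=D^{-1}SS^*D^{-1}$ for $[1/2,1]$. Since $0\le M\le I$, we have $\Theta=MM_1$ and $I-\Theta=(I-M)M_2$ with $\|M_1\|,\|M_2\|\le2$. Hence the projection $W:=D\Theta D^{-1}$ satisfies $W=SX_1$ and $I-W=(I-S)X_2$, where
\[
X_1:=S^*D^{-1}M_1D^{-1},\qquad X_2:=(I-S)^*D^{-1}M_2D^{-1}.
\]
It follows that $W-S=(I-S)W-S(I-W)=Z^2X_3$ with $X_3:=(3I+4Z)(X_1-X_2)$.

Set $Y:=S+ZX_3Z$. Then $ZY=WZ$, so $Z(Y-Y^2)=0$. Since $S$ commutes with $Z$, we also have $Y-Y^2\in Z\mathcal BZ$. Therefore $(Y-Y^2)^2=0$. By the identities \eqref{poly}, written for $Y$ instead of $T$, the operator $Q:=3Y^2-2Y^3$ is a projection, and $Q-Y\in Z\mathcal B\cap\mathcal BZ$. This intersection also contains $Y-S$ and $S-T$. All the operators above have norms bounded by a fixed polynomial in $\|T\|$.
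\end{proof}

\section{The extended scale of weights}\label{sec4}

From now on, $E=\lambda(a)$ is nuclear, $a$ is regular, and $P$ is a continuous projection in $E$ with matrix $p_{us}:=(Pe_s)(u)$. For a function $\psi$ we write
\[
\psi[s,u]:=\psi(u)-\psi(s),
\]
whatever the order of $s$ and $u$.

Extend $\alpha_k:=\log a_k$ to $[0,\infty)$ so that it is constant on $[0,1]$ and linear on each $[n,n+1]$, and put $a_k(t):=e^{\alpha_k(t)}$. The functions $\delta_k:=\alpha_{k+1}-\alpha_k$ are continuous and nondecreasing.

The terms of the series in Proposition~\ref{known}(i) are nonincreasing, so they are $O(1/n)$. Hence, passing to a subsequence of the norms, we may assume that $\inf_n(\delta_k(n)-2\log n)>-\infty$ and $|Px|_k\le C_k|x|_{k+1}$ for every $k$. By multiplying the norms by constants, we can add arbitrary constants to the $\delta_k$. So we may assume that
\begin{equation}\label{norm}
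|p_{us}|\le\frac{a_{k+1}(s)}{a_k(u)},\qquad
\delta_k(n)\ge1+2\log n,\qquad
\delta_k(0)\ge k\Bigl(1+\sum_{l\le k}\delta_l[0,k]\Bigr).
\end{equation}

Given a function $b>0$ on $[0,\infty)$, the substitution $x(n)\mapsto b(n)x(n)$ replaces $a_k$ by $a_k/b$ and $p_{us}$ by $b(u)p_{us}/b(s)$. We call this a \emph{rescaling}. It preserves the $\delta_k$ and \eqref{norm}. For integers $q\ge0$ and real $u,s\ge0$, set
\[
\omega_q(u,s):=\inf_{k\ge0}\frac{a_{k+q}(s)}{a_k(u)} .
\]
Directly from the definition and \eqref{norm}, we obtain
\begin{gather}
2\omega_q\le\omega_{q+1},\qquad\omega_q(u,t)\,\omega_{q}(t,s)\le\omega_{2q}(u,s),\label{om1}\\
\omega_q(u,t)\,\omega_q(t,s)=O(t^{-2})\quad\text{as }t\to\infty,\text{ for fixed }q,u,s.\label{om2}
\end{gather}
Indeed, the last product does not exceed $e^{-\delta_q(t)}a_{2q+1}(s)/a_0(u)$.

\begin{theorem}\label{scale}
There are numbers $A_j$ and $r_j$, $j\ge1$, with
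\[
A_1\ge e^{20},\qquad A_{j+1}=A_j^2,\qquad r_j\nearrow\infty,\qquad 1\le\lfloor r_j\rfloor\le A_j,
\]
and continuous functions $g_j^{\pm}$, $j\ge0$, on $[0,\infty)$, with $g_0^\pm=0$, such that the following holds after a suitable rescaling.
\begin{enumerate}
\item[(i)] For $j\ge1$, the function $g_j^\pm$ vanishes at $0$ and is constant on $[r_j,\infty)$, and $g_j^\pm-g_{j-1}^\pm$ is nondecreasing. For each $t$ we have $g_j^\pm(t)/\log A_j\to0$ as $j\to\infty$.
\item[(ii)] If $s\le u$ are positive integers and $s\le r_j$, then
\[
|p_{us}|\le u^{-2}A_j\,e^{-g_j^+[s,u]},\qquad |p_{su}|\le u^{-2}A_j\,e^{-g_j^-[s,u]} .
\]
\item[(iii)] For every $C>0$ there is a $q$ such that, for all real $0\le s\le u$,
\[
\inf_{j:\,r_j\ge u}A_j^C\,e^{-g_j^+[s,u]}\le\omega_q(u,s),\qquad
\inf_{j:\,r_j\ge u}A_j^C\,e^{-g_j^-[s,u]}\le\omega_q(s,u).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof, $\alpha_k$ and $p_{us}$ denote the data before rescaling. Put $\Lambda_0:=\max_{k<32}\delta_k(0)\ge1$, $\Lambda_j:=2^j\Lambda_0$, and $A_j:=e^{10\Lambda_j}$. For $j\ge0$, consider the finite sets
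\[
K_j(t):=\{k\mid\delta_k(t)\le\Lambda_j\}.
\]
They increase with $j$ and decrease with $t$. Let $v_j$ be the largest $t$ for which $K_j(t)\ne\varnothing$, and let $r_j$ be the largest $t$ for which $K_j(t)$ has at least $32$ elements. Then $1\le r_j\le v_j$ and $r_j\nearrow\infty$. By \eqref{norm}, $2\log n\le\Lambda_j$ for all integers $n\le v_j$. We will repeatedly use the identity
\begin{equation}\label{trunc}
\int_s^u\mathbf 1_{\{k\in K_j(t)\}}\,\delta_k'(t)\,dt=\min\{\delta_k(u),\Lambda_j\}-\min\{\delta_k(s),\Lambda_j\}
\end{equation}
and the fact that $\alpha_k'(t)$ is nondecreasing in $k$.

\emph{The weights.} Let $i(t)$ be the least $i\ge0$ with $t\le v_i$. For $t\le v_j$, define the variable orders
\[
l_j(t):=\min K_j(t),\qquad h_j(t):=1+\max K_j(t),\qquad m(t):=l_{i(t)}(t).
\]
They satisfy $l_j(t)\le m(t)<h_j(t)$. Put
\begin{gather*}
\beta(t):=\int_0^t\alpha_{m(\tau)}'(\tau)\,d\tau,\\
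\gamma_j^+(t):=\int_0^t\alpha'_{h_j(\tau)}(\tau)\,d\tau-\beta(t),\qquad
\gamma_j^-(t):=\beta(t)-\int_0^t\alpha'_{l_j(\tau)}(\tau)\,d\tau .
\end{gather*}
We have $0\le(\gamma_j^\pm)'\le(\gamma_{j+1}^\pm)'$ almost everywhere on $[0,v_j]$. Define $g_j^\pm(t):=\gamma_j^\pm(\min\{t,r_j\})$ for $j\ge1$. Only the last assertion of (i) needs a proof. The number $k:=\max K_j(0)$ tends to infinity with $j$. If $k\ge\max\{t,1\}$, then \eqref{norm} gives $g_j^\pm(t)\le\sum_{l\le k}\delta_l[0,k]\le\Lambda_j/k$.

\emph{The rescaling.} Let $i\ge2$. At least $32$ indices $k$ satisfy $\delta_k(r_{i-2})\le\Lambda_{i-2}$, and all indices satisfy $\delta_k(v_{i-1})\ge\Lambda_{i-1}$. Since $(\gamma_i^++\gamma_i^-)'(t)\ge\sum_{k\in K_i(t)}\delta_k'(t)$, formula \eqref{trunc} yields
\[
(\gamma_i^++\gamma_i^-)[r_{i-2},v_{i-1}]\ge32(\Lambda_{i-1}-\Lambda_{i-2})=8\Lambda_i .
\]
Choose a sign $\sigma_i$ such that
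\begin{equation}\label{sign}
\gamma_i^{\sigma_i}[r_{i-2},v_{i-1}]\ge4\Lambda_i ,
\end{equation}
and let $\sigma_0=\sigma_1=+$. We rescale by $b:=e^{\beta+\theta}$, where $\theta(t):=2\sigma_{i(t)}\Lambda_{i(t)}$. Note that $|\theta(t)|\le2\Lambda_j$ for $t\le v_j$.

\emph{Proof of} (ii). Let $s\le u\le v_i$, and take $k:=\max K_i(s)$. For $t\in[s,u]$, we have $h_i(t)=k+1$ if $k\in K_i(t)$, and $h_i(t)\le k$ otherwise. By \eqref{trunc},
\[
(\beta+\gamma_i^+)[s,u]\le\alpha_k[s,u]+\Lambda_i-\delta_k(s)=\alpha_k(u)-\alpha_{k+1}(s)+\Lambda_i .
\]
Next take $k:=\min K_i(s)$. Then $l_i(t)=k$ if $k\in K_i(t)$, and $l_i(t)\ge k+1$ otherwise. Hence
\[
(\beta-\gamma_i^-)[s,u]\ge\alpha_{k+1}[s,u]-\Lambda_i+\delta_k(s)=\alpha_{k+1}(u)-\alpha_k(s)-\Lambda_i .
\]
Thus, by \eqref{norm}, the numbers $\pi^+:=|p_{us}|b(u)/b(s)$ and $\pi^-:=|p_{su}|b(s)/b(u)$ satisfy
\begin{equation}\label{pi}
\log\pi^\pm\le\Lambda_i-\gamma_i^\pm[s,u]\pm\theta[s,u].
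\end{equation}

Suppose that $s\le r_j$. If $u\le v_{j+1}$, then \eqref{pi} with $i=j+1$ gives $\log\pi^\pm\le8\Lambda_j-g_j^\pm[s,u]$. This implies (ii), because $2\log u\le2\Lambda_j$. Otherwise $i:=i(u)\ge j+2$. Then $s\le r_j\le r_{i-2}\le v_{i-1}<u$, so
\[
\gamma_i^\pm[s,u]\ge g_j^\pm[s,u]+\gamma_i^\pm[r_{i-2},v_{i-1}].
\]
By \eqref{sign}, we have $\Lambda_i-\gamma_i^\pm[r_{i-2},v_{i-1}]\pm2\sigma_i\Lambda_i\le-\Lambda_i$ for both signs. Therefore \eqref{pi} gives $\log\pi^\pm\le-\Lambda_i+2\Lambda_j-g_j^\pm[s,u]$. This implies (ii), because $2\log u\le\Lambda_i$.

\emph{Proof of} (iii). Choose $q\ge32+(10C+4)\Lambda_1$. Fix $k\ge0$, and put $W:=\{k,\dots,k+q-1\}$. Let $j\ge1$ be the least index for which $W\cap K_j(u)$ has at least $32$ elements. Then $u\le r_j$, and
\[
M:=\sum_{l\in W}\min\{\delta_l(u),\Lambda_j\}\ge(q-32)\Lambda_j/\Lambda_1\ge(10C+4)\Lambda_j .
\]
Indeed, for $j=1$ all the terms are at least $1$, and for $j\ge2$ at least $q-32$ of them exceed $\Lambda_j/2$.

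For $t\in[s,u]$, the set $K_j(t)$ meets $W$. Hence both $\alpha'_{h_j(t)}(t)-\alpha_k'(t)$ and $\alpha'_{k+q}(t)-\alpha'_{l_j(t)}(t)$ are at least $\sum_{l\in W\cap K_j(t)}\delta_l'(t)$. By \eqref{trunc}, the integral of this sum over $[s,u]$ is at least $M-\alpha_{k+q}(s)+\alpha_k(s)$. Consequently,
\begin{align*}
\alpha_{k+q}(s)-\alpha_k(u)+\beta[s,u]&\ge M-g_j^+[s,u],\\
\alpha_{k+q}(u)-\alpha_k(s)-\beta[s,u]&\ge M-g_j^-[s,u].
\end{align*}
Since $|\theta[s,u]|\le4\Lambda_j$, the rescaled quotients $a_{k+q}(s)/a_k(u)$ and $a_{k+q}(u)/a_k(s)$ are at least $A_j^Ce^{-g_j^+[s,u]}$ and $A_j^Ce^{-g_j^-[s,u]}$ respectively. As $k$ is arbitrary, (iii) follows.
\end{proof}

Henceforth $a_k$, $p_{us}$, and $\omega_q$ refer to the rescaled space. Let $H:=\ell_2$, with norm $\|\cdot\|$. By Theorem~\ref{scale}(ii), the columns $p_s^+:=(p_{us})_{u\ge1}$ and the conjugate rows $p_u^-:=(\overline{p_{us}})_{s\ge1}$ belong to $H$. Let $G^\pm$ be the closed linear span of the vectors $p_n^\pm$ in $H$. The equality $P^2=P$ means that $\langle p_s^+,p_u^-\rangle=p_{us}$. Therefore
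\begin{equation}\label{repr}
x(n)=\langle x,p_n^\mp\rangle\quad\text{for all }x\in G^\pm\text{ and }n\ge1 .
\end{equation}

\begin{remark}\label{sym}
Up to and including Theorem~\ref{system}, we use only assertions (i)--(iii) of Theorem~\ref{scale} and formulas \eqref{om1}, \eqref{om2}, and \eqref{repr}. They remain true if we replace the matrix of $P$ by its conjugate transpose, interchange the signs $+$ and $-$, and interchange the arguments of $\omega_q$. The words ``by symmetry'' refer to this operation.
\end{remark}

\section{Nested subspaces}\label{sec5}

In this section the sign $\pm$ is fixed and omitted. For $j\ge0$, the Hilbert norm $\|x\|_j:=\|e^{g_j}x\|$ is equivalent to $\|x\|_0=\|x\|$, because $g_j$ is bounded. Theorem~\ref{scale}(ii) gives
\begin{equation}\label{col}
\|p_n\|\le2A_j\quad\text{and}\quad\|p_n\|_j\le2A_je^{g_j(n)}\qquad\text{for }n\le r_j .
\end{equation}

For $0\le t\le\infty$, let $\chi_t$ be the coordinate projection onto the indices $n\le t$. Put $w:=e^{g_j-g_j(t)}$, where $g_j(\infty):=\lim_{t\to\infty}g_j(t)$, and
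\[
\|x\|_{\Delta(j,t)}:=\|\max\{1,w\}x\|,\qquad\|x\|_{\Sigma(j,t)}:=\|\min\{1,w\}x\| .
\]
These are versions of the $J$- and $K$-functionals of the couple $(\|\cdot\|_0,\|\cdot\|_j)$. By Theorem~\ref{scale}(i), the first increases with $j$, the second decreases with $j$, and
\begin{equation}\label{JK}
\|x\|_{\Sigma(j,t)}\le e^{-g_l(t)}\|x\|_l\le\|x\|_{\Delta(j,t)}\quad\text{for }0\le l\le j .
\end{equation}
For an operator $Q$ in $G$, let $[Q]_{j,t}$ be the least constant such that
\[
\|Qx-\chi_tx\|_{\Delta(j,t)}\le[Q]_{j,t}\,\|x\|_{\Sigma(j,t)}\quad\text{for all }x\in G .
\]
It is nondecreasing in $j$. First we find, for each single $t$, a substitute for $\chi_t$ that acts in $G$.

\begin{proposition}\label{single}
For every $t\in[0,\infty)$ there is a projection $\Pi_t$ in $G$ such that $[\Pi_t]_{j,t}\le15A_j^2$ for all $j\ge1$.
\end{proposition}

\begin{proof}
For $t<1$, take $\Pi_t=0$. Let $t\ge1$. For integers $s\le t$, put
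\[
d_s:=\max\{A_l^{-1}e^{g_l[s,t]}\mid l\ge1,\ r_l\ge s\}.
\]
The maximum exists by Theorem~\ref{scale}(i). Define $B:\chi_tH\to G$ by $By:=\sum_{s\le t}d_sy(s)p_s$. Let $\Pi=\Pi_t$ and $\Pi'$ be the spectral projections of $BB^*$ and $B^*B$ for $(1,\infty)$. Then $\Pi B=B\Pi'$ and $\|B(I-\Pi')\|\le1$. Moreover, each $x\in\ran\Pi$ equals $By$ for some $y$ with $\|y\|\le\|x\|$.

Fix $j\ge1$, and abbreviate $\Delta(j,t)$ and $\Sigma(j,t)$ to $\Delta$ and $\Sigma$. Let $s\le t<u$, let $l$ give the maximum in $d_s$, and put $i:=\max\{l,j\}$. By Theorem~\ref{scale}(ii),
\[
|p_{us}|\,d_s\le u^{-2}A_iA_l^{-1}e^{-g_i[t,u]}\le u^{-2}A_je^{-g_j[t,u]} .
\]
Since $\sum_{u}\sum_{s\le u}u^{-4}<4$, a Hilbert--Schmidt estimate yields $\|By\|_\Delta\le\|By\|+2A_j\|y\|$. Therefore
\begin{equation}\label{svd}
\|\Pi x\|_\Delta\le3A_j\|x\|\quad(x\in G),\qquad\|(I-\Pi)By\|_\Delta\le3A_j\|y\|\quad(y\in\chi_tH).
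\end{equation}

Now let $x\in G$, $\tau:=\min\{t,r_j\}$, and $z:=\sum_{s\le\tau}x(s)p_s$. Note that $w\le1$ on $[0,\tau]$, $w\ge1$ on $[\tau,\infty)$, and $w=1$ on $[\tau,t]$. Since $1/d_s\le A_jw(s)$ for $s\le\tau$, we have $z=By$ with $\|y\|\le A_j\|x\|_\Sigma$. By \eqref{repr}, the $u$th coordinate of $z-\chi_\tau x$ is
\[
\sum_{s\le\tau}p_{us}x(s)\quad\text{if }u>\tau,\qquad-\sum_{s>\tau}p_{us}x(s)\quad\text{if }u\le\tau .
\]
In both sums the smaller index is at most $r_j$. So Theorem~\ref{scale}(ii) and the same Hilbert--Schmidt estimate give $\|z-\chi_\tau x\|_\Delta\le2A_j\|x\|_\Sigma$. Hence $\|x-z\|$ and $\|z-\chi_tx\|_\Delta$ are at most $3A_j\|x\|_\Sigma$. It remains to apply \eqref{svd} in the identity
\[
\Pi x-\chi_tx=\Pi(x-z)-(I-\Pi)z+(z-\chi_tx).\qedhere
\]
\end{proof}

The ranges of the $\Pi_t$ need not increase with $t$. We correct this by descending along the extended scale. A correction made for the $j$th couple is so small for the lower couples that the errors do not accumulate.

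\begin{theorem}\label{nest}
There are an absolute constant $C_1$ and closed subspaces $V_t\subseteq G$, $t\ge0$, which increase with $t$ and satisfy $V_0=\{0\}$, such that for all $j\ge1$ and $t\ge0$,
\begin{align}
\Bigl(\sum_{n\ge u}|x(n)|^2\Bigr)^{1/2}&\le A_j^{C_1}e^{-g_j[t,u]}\,\|x\|&&(x\in V_t,\ u\ge0),\label{B}\\
\dist(p_n,V_t)&\le A_j^{C_1}e^{-g_j[n,t]}&&(n\le r_j).\label{J}
\end{align}
\end{theorem}

\begin{proof}
Put $\rho_j:=e^{g_j-g_{j-1}}$, and call $(\|\cdot\|_{j-1},\|\cdot\|_j)$ the $j$th couple. In $H$, the projection $\chi_t$ splits this couple at $\rho_j(t)$ with constant $1$. Hence, by \eqref{JK}, a projection $Q$ in $G$ splits the $j$th couple on $G$ at $\rho_j(t)$ with constant $1+[Q]_{j,t}$.

\emph{Step 1.} Fix $J\ge1$. We construct finite sets
\[
\{0,\infty\}=T_J\subseteq T_{J-1}\subseteq\dots\subseteq T_0\subset[0,\infty]
\]
and projections $Q_t$ in $G$, $t\in T_0$, whose ranges increase with $t$, so that the following holds for $1\le j\le J$.
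\begin{enumerate}
\item[(a)] If $t\in T_j$ and $1\le l\le j$, then $[Q_t]_{l,t}\le16A_l^2$.
\item[(b)] If $t\in T_{j-1}$, then $\ran Q_t$ is adapted to the $j$th couple at $\rho_j(t)$ with constant $A_j^{207}$.
\item[(c)] If $s<u$ are neighbours in $T_{j-1}$, then $\rho_j(u)\le A_j^{200}\rho_j(s)$.
\end{enumerate}

Start with $Q_0:=0$ and $Q_\infty:=I$. Suppose that $T_j$ and its projections have been constructed and satisfy (a). Then each $Q_t$ with $t\in T_j$ splits the $j$th couple at $\rho_j(t)$ with constant $A_j^3$, and so does each $\Pi_t$. In particular, (b) holds for $t\in T_j$.

Let $s<u$ be neighbours in $T_j$ with $\rho_j(u)>A_j^{200}\rho_j(s)$. Choose points $s=t_0<\dots<t_m=u$ such that all the ratios $\rho_j(t_i)/\rho_j(t_{i-1})$ equal one number $\kappa^2$, where $A_j^{50}\le\kappa\le A_j^{100}$. Proposition~\ref{prop1}, applied to $Q_s$ and $Q_u$, gives projections $N_\rho$ that split the $j$th couple with constant $A_j^7$. For $t=t_i$ with $0<i<m$, put $N':=N_{\rho_j(t)/\kappa}$ and $N'':=N_{\kappa\rho_j(t)}$. Factoring through the norm $\|\cdot\|_j$, we see that $(I-\Pi_t)N'$ and $(I-N'')\Pi_t$ have norms at most $A_j^{10}/\kappa\le A_j^{-40}$ in $(G,\|\cdot\|_{j-1})$. Proposition~\ref{prop2} provides a projection $Q_t$ with
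\[
\ker Q_t=\ker\Pi_t,\qquad\ran N'\subseteq\ran Q_t\subseteq\ran N'',\qquad\|Q_t-\Pi_t\|_{j-1\to j-1}\le A_j^{-18}.
\]

Let $T_{j-1}$ consist of $T_j$ and all the points $t$ obtained in this way. The ranges still increase, (c) holds, and (b) follows from (S). It remains to check (a) for the new points and for $l\le j-1$. Since the kernels coincide,
\[
Q_t-\Pi_t=(I-\Pi_t)(Q_t-\Pi_t)\Pi_t .
\]
Proposition~\ref{single} and \eqref{JK} give, for $x\in G$,
\[
e^{-g_{j-1}(t)}\|\Pi_tx\|_{j-1}\le A_j^3\|x\|_{\Sigma(j-1,t)},\qquad
\|(I-\Pi_t)x\|_{\Delta(j-1,t)}\le A_j^3e^{-g_{j-1}(t)}\|x\|_{j-1}.
\]
Thus $\|(Q_t-\Pi_t)x\|_{\Delta(l,t)}\le\|x\|_{\Sigma(l,t)}$ for $l=j-1$, and hence for all $l\le j-1$. So $[Q_t]_{l,t}\le15A_l^2+1$ for $1\le l\le j-1$, and the construction is complete.

\emph{Step 2.} For $t\in[0,\infty)$, put $V_t^J:=\ran Q_s$, where $s$ is the largest point of $T_0\cap[0,t]$. By (b), (c), and (S), the space $V_t^J$ is adapted to the $j$th couple at $\rho_j(t)$ with constant $A_j^{407}$, for every $j\le J$. We compose these inequalities and use $A_1\cdots A_j\le A_j^2$. For $j\le J$ we obtain
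\begin{equation}\label{fin}
\begin{aligned}
\|y\|_j&\le A_j^{814}e^{g_j(t)}\|y\|&&(y\in V_t^J),\\
\dist(x,V_t^J)&\le A_j^{814}e^{-g_j(t)}\|x\|_j&&(x\in G).
\end{aligned}
\end{equation}

\emph{Step 3.} Fix a free ultrafilter on the set of indices $J$. Let $V_t$ be the closure of the linear space of weak limits, along this ultrafilter, of bounded sequences $y_J\in V_t^J$. These subspaces of $G$ increase with $t$, and $V_0=\{0\}$. The second inequality in \eqref{fin} passes to $V_t$ by weak lower semicontinuity of the norm.

The first inequality passes to $V_t$ with an extra factor $2$. To see this, put $M:=A_j^{814}e^{g_j(t)}$. If $e^{g_j(r_j)}\le2M$, then $\|y\|_j\le2M\|y\|$ for all $y\in H$. Otherwise, \eqref{fin} gives $\|(I-\chi_{r_j})y_J\|\le\|y_J\|/2$ for $J\ge j$, and so $\|y_J\|_j\le2M\|\chi_{r_j}y_J\|$. This inequality passes to the weak limit because $\chi_{r_j}$ has finite rank.

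In view of \eqref{col}, we obtain \eqref{B} and \eqref{J} with $C_1=816$.
\end{proof}

\section{Proof of the main result}\label{sec6}

Let $V_t^\pm\subseteq G^\pm$ be the subspaces given by Theorem~\ref{nest} for the two signs. Put
\[
d^\pm(s,u):=\max_{j\ge1}\frac{|g_j^\pm[s,u]|}{\log A_j},\qquad L:=C_1+2 .
\]
By Theorem~\ref{scale}(i), the quotients tend to zero locally uniformly as $j\to\infty$. So the maximum exists, and $d^\pm$ is a continuous pseudometric on $[0,\infty)$. Moving the point $t$ on the right-hand side of \eqref{B} or \eqref{J} by a bounded $d^\pm$-distance only changes the exponent $C_1$. Below, $C$ and $q$ denote constants that depend only on $E$, $P$, and the choices made in Section~\ref{sec4}. They may increase from one formula to the next.

We first connect the two families of subspaces and then construct a biorthogonal system.

\begin{proposition}\label{joint}
Let $s^\pm<\tau<u^\pm$, with $d^\pm(s^\pm,\tau)\ge L$ and $d^\pm(\tau,u^\pm)\ge L$ for both signs. Then there is a projection $Q$ in $H$ such that
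\[
V^+_{s^+}\subseteq\ran Q\subseteq V^+_{u^+},\qquad V^-_{s^-}\subseteq\ran Q^*\subseteq V^-_{u^-},
\]
and $\|Q\|\le A_j^C$ whenever $r_j\ge\tau$.
\end{proposition}

\begin{proof}
Let $\Pi^\pm$ be the orthogonal projection of $H$ onto $V^\pm_{u^\pm}$, and let $N:=\lfloor\tau\rfloor$. Take a unit vector $x\in V^+_{s^+}$. Since $d^+(s^+,\tau)\ge L$, inequality \eqref{B} with a suitable $j$ gives $\|(I-\chi_\tau)x\|\le1/2$. Hence $|x(n)|\ge1/(2N)$ for some $n\le N$.

There is also an $i$ with $g_i^-[\tau,u^-]\ge L\log A_i$. Necessarily $r_i>\tau$, so $N\le A_i$. By \eqref{J}, $\dist(p_n^-,V^-_{u^-})\le A_i^{-2}\le1/(4N)$. Since $x(n)=\langle x,p_n^-\rangle$, we get $|\langle\Pi^-x,p_n^-\rangle|\ge1/(4N)$. In view of \eqref{col},
\[
\|\Pi^-x\|\ge A_j^{-3}\|x\|\quad\text{for }x\in V^+_{s^+}\text{ and }r_j\ge\tau .
\]

Let $T_1$ be the orthogonal projection onto the closed subspace $\Pi^-V^+_{s^+}$, followed by the inverse of the restriction of $\Pi^-$ to $V^+_{s^+}$. Then $T_1=\Pi^+T_1\Pi^-$, $\|T_1\|\le A_j^3$, and $T_1$ is the identity on $V^+_{s^+}$. By symmetry, there is an operator $T_2=\Pi^+T_2\Pi^-$ with $\|T_2\|\le A_j^3$ such that $T_2^*$ is the identity on $V^-_{s^-}$.

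Put $T:=T_1+T_2-T_2T_1$, so that $I-T=(I-T_2)(I-T_1)$. Then $T=\Pi^+T\Pi^-$, the operator $T$ is the identity on $V^+_{s^+}$, and $T^*$ is the identity on $V^-_{s^-}$. These three properties survive if we add to $T$ an element of $Z\mathcal B\cap\mathcal BZ$, where $Z=T-T^2$. Thus Proposition~\ref{prop3} gives the required projection.
\end{proof}

\begin{theorem}\label{system}
There are an integer $q$, an at most countable set $\mathcal I$, points $t_\nu\ge0$, and scalar sequences $f_\nu^\pm$, $\nu\in\mathcal I$, with the following properties.
\begin{enumerate}
\item[(i)] $|f_\nu^+(u)|\le\omega_q(u,t_\nu)$ and $|f_\nu^-(u)|\le\omega_q(t_\nu,u)$ for all $\nu$ and $u$.
\item[(ii)] The sum $\sum_uf_\mu^+(u)\overline{f_\nu^-(u)}$ equals $1$ if $\mu=\nu$, and $0$ otherwise.
\item[(iii)] For some increasing sets $\mathcal I_n$ with union $\mathcal I$, we have $\sum_{\nu\in\mathcal I_n}f_\nu^+(u)\overline{f_\nu^-(s)}\to p_{us}$ for all $u$ and $s$.
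\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Case 1: both $d^+$ and $d^-$ are unbounded.} Put $\tau_0:=0$, and let $\tau_n$ be the least $t>\tau_{n-1}$ such that
\[
\min\{d^+(\tau_{n-1},t),\,d^-(\tau_{n-1},t)\}=2L .
\]
By continuity, $\tau_n\to\infty$. For $n\ge1$, let $s_n^\pm<\tau_n<u_n^\pm$ be the points nearest to $\tau_n$ whose $d^\pm$-distance from $\tau_n$ equals $L$. Let $Q_n$ be the corresponding projection from Proposition~\ref{joint}. Put also $s_0^\pm=u_0^\pm:=0$ and $Q_0:=0$.

The triangle inequality gives $u_{n-1}^\pm\le s_n^\pm$. Therefore the ranges of $Q_n$ and of $Q_n^*$ both increase with $n$. Hence the operators $R_n:=Q_n-Q_{n-1}$ are projections that annihilate each other.

Fix $n\ge1$, and suppose that $d^-(\tau_{n-1},\tau_n)=2L$. Then
\begin{equation}\label{short}
d^-(s_{n-1}^-,u_n^-)\le4L .
\end{equation}
Choose points
\[
\tau_{n-1}=t_0\le t_1=u^+_{n-1}\le t_2\le\dots\le t_{m-1}=s_n^+\le t_m=\tau_n
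\]
with $d^+(t_{i-1},t_i)\le L$. Put $U_0:=\ran Q_{n-1}$, $U_m:=\ran Q_n$, and $U_i:=V^+_{t_i}$ for $0<i<m$. These spaces increase with $i$. Both $U_{i-1}$ and $U_i$ satisfy \eqref{B} and \eqref{J} with the sign $+$, with $t=t_i$, and with $C_1+2L$ instead of $C_1$.

The closed subspaces $R_nU_i=U_i\cap\ker Q_{n-1}$ increase from $\{0\}$ to $\ran R_n$. Choose an orthonormal basis in each $R_nU_i\ominus R_nU_{i-1}$. To each of its elements $f^+$ we assign the point $t:=t_i$ and the vector $f^-:=R_n^*f^+$.

Let us prove (i) for $f^+$. If $u\ge t$, then $|f^+(u)|\le A_j^Ce^{-g_j^+[t,u]}$ for all $j$, because $f^+\in U_i$. Let $u<t$. The vector $f^+$ lies in $\ker Q_{n-1}$, so it is orthogonal to $V^-_{s^-_{n-1}}$. By \eqref{repr}, \eqref{J}, and \eqref{short},
\[
|f^+(u)|\le\dist\bigl(p_u^-,V^-_{s^-_{n-1}}\bigr)\le A_j^Ce^{-g_j^-[u,t]}\quad\text{whenever }r_j\ge t .
\]
In both cases Theorem~\ref{scale}(iii) gives $|f^+(u)|\le\omega_q(u,t)$.

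Let us prove (i) for $f^-$. We have $f^-\in V^-_{u_n^-}$, and $\|f^-\|\le A_j^C$ whenever $r_j\ge\tau_n$. If $u\ge\tau_n$, then \eqref{B} and \eqref{short} give $|f^-(u)|\le A_j^Ce^{-g_j^-[t,u]}$ whenever $r_j\ge u$. Hence $|f^-(u)|\le\omega_q(t,u)$.

Now let $u<\tau_n$, and let $y$ be the component of $p_u^+$ orthogonal to $U_{i-1}$. By \eqref{repr} and the orthogonality of $f^+$ to $R_nU_{i-1}$, we have $f^-(u)=\langle f^+,R_np_u^+\rangle=\langle f^+,R_ny\rangle$. Since $R_ny=(I-Q_{n-1})y-(I-Q_n)p_u^+$, it follows that
\begin{equation}\label{two}
|f^-(u)|\le\|I-Q_{n-1}\|\dist(p_u^+,U_{i-1})+\|I-Q_n\|\dist(p_u^+,U_m).
\end{equation}
Let $r_j\ge\max\{t,u\}$. If $u\le t$, the first term is at most $A_j^Ce^{-g_j^+[u,t]}$ by \eqref{J}. If $t<u<\tau_n$, it is at most $A_j^Ce^{-g_j^-[t,u]}$ by \eqref{col} and \eqref{short}. In both cases it is at most $\omega_q(t,u)$. As for the second term, whenever $r_j\ge\tau_n$ we have
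\[
\|I-Q_n\|\le A_j^Ce^{-g_j^-[t,\tau_n]},\qquad\dist(p_u^+,U_m)\le A_j^Ce^{-g_j^+[u,\tau_n]},
\]
by \eqref{short} and \eqref{J}. So the second term in \eqref{two} is at most $\omega_q(t,\tau_n)\,\omega_q(\tau_n,u)$. Now \eqref{om1} completes the proof of (i) for this $n$, with $q$ independent of $n$.

If $d^-(\tau_{n-1},\tau_n)>2L$, then $d^+(\tau_{n-1},\tau_n)=2L$. By symmetry, we obtain an orthonormal basis of $\ran R_n^*$ whose elements $f^-$, together with $f^+:=R_nf^-$, satisfy (i).

Let $\mathcal I_n$ index the pairs constructed for $R_1,\dots,R_n$. The pairs constructed for $R_n$ are biorthogonal and lie in $\ran R_n\times\ran R_n^*$. This proves (ii). By Parseval's identity and \eqref{repr}, the sum in (iii) equals $\langle Q_ne_s,e_u\rangle=\langle Q_np_s^+,p_u^-\rangle$. For $\tau_n\ge\max\{s,u\}$, it differs from $p_{us}=\langle p_s^+,p_u^-\rangle$ by at most
\[
\|I-Q_n\|\dist(p_s^+,\ran Q_n)\,\dist(p_u^-,\ran Q_n^*)\le\omega_q(\tau_n,s)\,\omega_q(u,\tau_n).
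\]
Here we have used \eqref{J} and Theorem~\ref{scale}(iii) again. The right-hand side tends to zero by \eqref{om2}.

\emph{Case 2: one of the pseudometrics is bounded.} By symmetry, we may assume that it is $d^-$. Then Theorem~\ref{scale}(iii) and \eqref{col} give
\begin{equation}\label{bdd}
1\le\omega_q(s,t)\quad(s\le t),\qquad\|p_u^+\|\le\omega_q(s,u)\quad(s\le u).
\end{equation}
Choose points $0=t_0<t_1<\dots$ tending to infinity, with $d^+(t_{i-1},t_i)\le1$, and put $U_i:=V^+_{t_i}$. Choose an orthonormal basis in each $U_i\ominus U_{i-1}$. To each of its elements $f^+$ we assign the point $t:=t_i$ and the sequence $f^-(u):=\langle f^+,p_u^+\rangle$.

For $u\ge t$, the estimate of $f^+(u)$ in (i) follows from \eqref{B} and Theorem~\ref{scale}(iii), and that of $f^-(u)$ follows from \eqref{bdd}. For $u<t$, we have $|f^+(u)|\le1\le\omega_q(u,t)$, and $|f^-(u)|\le\dist(p_u^+,U_{i-1})\le\omega_q(t,u)$ by \eqref{J}. This proves (i).

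Next, $|f^+(u)|\,\|p_u^+\|\le\omega_q(0,u)\,\omega_q(u,t)$. So the series $\sum_uf^+(u)p_u^+$ converges absolutely in $H$ by \eqref{om2}, and its sum is $f^+$ by \eqref{repr}. Hence the sum in (ii) equals $\langle f_\mu^+,f_\nu^+\rangle$, which proves (ii).

Finally, let $\mathcal I_n$ index the chosen vectors $f^+$ that lie in $U_n$. The sum in (iii) is the $u$th coordinate of the orthogonal projection of $p_s^+$ onto $U_n$. For $t_n\ge s$, we have $\dist(p_s^+,U_n)\le\omega_q(0,t_n)\,\omega_q(t_n,s)$ by \eqref{J} and \eqref{bdd}. This tends to zero by \eqref{om2}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th1}$]
By Proposition~\ref{known}(i), we may assume that the subspace is $PE$, with $E$ and $P$ as in Section~\ref{sec4}. Take the system from Theorem~\ref{system}, and put $f_\nu:=f_\nu^+$ and $\phi_\nu(x):=\sum_ux(u)\overline{f_\nu^-(u)}$. Since $\sum_ua_k(u)/a_{k+1}(u)\le1$, property (i) gives
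\begin{equation}\label{est}
|f_\nu|_k\le a_{k+q+1}(t_\nu),\qquad|\phi_\nu(x)|\,a_k(t_\nu)\le|x|_{k+q}\qquad(x\in E,\ k\ge0).
\end{equation}
Thus $(f_\nu,\phi_\nu)$ is a biorthogonal system in $E$.

As in the Dynin--Mityagin theorem, nuclearity turns \eqref{est} into absolute convergence. Fix $k$, and put $\eta_\nu:=a_k(t_\nu)/a_{k+2q+3}(t_\nu)$. Suppose that $\eta_\nu\ge\eta>0$ for $N$ different indices. Some nonzero linear combination $x$ of the corresponding vectors $f_\nu$ has $x(1)=\dots=x(N-1)=0$. By \eqref{norm} and \eqref{est},
\[
|x|_{k+q}\le N^{-4}|x|_{k+q+2}\le N^{-4}\sum_\nu|\phi_\nu(x)|\,a_{k+2q+3}(t_\nu)\le N^{-3}\eta^{-1}|x|_{k+q}.
\]
Hence $\eta\le N^{-3}$, and therefore $\sum_\nu\eta_\nu\le2$. Using this with $k+q+1$ instead of $k$, we obtain
\[
\sum_\nu|\phi_\nu(x)|\,|f_\nu|_k\le2\,|x|_{k+4q+4}\qquad(x\in E,\ k\ge0).
\]

Consequently, $x\mapsto\sum_\nu\phi_\nu(x)f_\nu$ is a continuous operator in $E$. By Theorem~\ref{system}(iii), its matrix is $(p_{us})$, so this operator is $P$. Biorthogonality shows that $Pf_\nu=f_\nu$ and that expansions in the vectors $f_\nu$ are unique. Thus $(f_\nu)$ is an absolute basis of $PE$.
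\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th2}$]
By Theorem~\ref{th1}, both $PE$ and $(I-P)E$ have bases. Together they form a basis $(f_n)$ of $E$. Take $U$ and $\pi$ from Proposition~\ref{known}(ii), and put $N:=\{n\mid f_{\pi(n)}\in PE\}$. Then $U^{-1}PUe_n$ equals $e_n$ for $n\in N$, and $0$ otherwise. The last assertion holds because a subsequence of a regular basis is a regular basis of its closed linear span.
\end{proof}

\section{An example}\label{sec7}

An oscillating function parameter gives a space that is covered by Theorem~\ref{th1} but cannot be assembled from spaces of Dragilev's two classes.

\begin{example}
Put
\[
\varphi(n):=n^{1+\frac12\sin\log\log(n+2)},\qquad a_k(n):=\exp\bigl(kn-\varphi(n)/k\bigr),\quad k\ge1 .
\]
Differentiation shows that $\varphi$ is increasing. Hence $a$ is regular, and $\lambda(a)$ is nuclear. The sequence $\log(\varphi(n)/n)$ is unbounded above and below, and its increments tend to zero. So every positive number is a limit point of $\varphi(n)/n$.

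Suppose that $\lambda(a)$ is the direct sum of a space of class $(d_1)$ and a space of class $(d_2)$, where either summand may also be finite-dimensional. By Theorem~\ref{th2} and Remark~\ref{rem1}, there is a set $N$ such that $(d_1)$ holds for the indices $n\in N$ and $(d_2)$ holds for the indices $n\notin N$. We have
\[
\log\frac{a_k^2(n)}{a_p(n)a_l(n)}=(2k-p-l)\,n+\Bigl(\frac1p+\frac1l-\frac2k\Bigr)\varphi(n).
\]
Taking $k=2p$ in $(d_1)$, we see that $\varphi(n)/n$ is bounded on $N$. Taking $p=1$ and arbitrarily large $l$ in $(d_2)$, we see that $\varphi(n)/n\to\infty$ outside $N$. Then the finite limit points of $\varphi(n)/n$ form a bounded set, a contradiction. In particular, $\lambda(a)$ belongs to neither class. Nevertheless, all its complemented subspaces have bases.
\end{example}

\begin{thebibliography}{99}

\bibitem{CR} L.~Crone, W.~B.~Robinson, \emph{Every nuclear Fr\'echet space with a regular basis has the quasi-equivalence property}, Studia Math. \textbf{52} (1975), 203--207.

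\bibitem{Dra} M.~M.~Dragilev, \emph{On regular bases in nuclear spaces}, Mat. Sb. \textbf{68} (1965), 153--173; Amer. Math. Soc. Transl. (2) \textbf{93} (1970), 61--82.

\bibitem{Dro} A.~K.~Dronov, \emph{On the existence of a basis in a complemented subspace of a nuclear K\"othe space of type $d_2$}, Vladikavkaz. Mat. Zh. \textbf{18} (2016), no.~1, 9--20 (Russian).

\bibitem{DK} A.~K.~Dronov, V.~M.~Kaplitskii, \emph{On the existence of a basis in a complemented subspace of a nuclear K\"othe space from class $(d_1)$}, Sb. Math. \textbf{209} (2018), 1463--1481.

\bibitem{DV} E.~Dubinsky, D.~Vogt, \emph{Bases in complemented subspaces of power series spaces}, Bull. Polish Acad. Sci. Math. \textbf{34} (1986), 65--67.

\bibitem{KLN} D.~Khurana, T.~Y.~Lam, P.~P.~Nielsen, \emph{Two-sided properties of elements in exchange rings}, Algebr. Represent. Theory \textbf{18} (2015), 931--940.

\bibitem{Kon74} V.~P.~Kondakov, \emph{On the quasi-equivalence of regular bases in K\"othe spaces}, in: Mathematical Analysis and Its Applications, vol.~5, Rostov Univ., 1974, 210--213 (Russian).

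\bibitem{Kon03} V.~P.~Kondakov, \emph{On complemented subspaces of some K\"othe spaces of infinite type}, Sibirsk. Mat. Zh. \textbf{44} (2003), no.~1 (Russian).

\bibitem{KE} V.~P.~Kondakov, A.~I.~Efimov, \emph{On classes of K\"othe spaces in which every complemented subspace has a basis}, Vladikavkaz. Mat. Zh. \textbf{10} (2008), no.~2, 21--29 (Russian).

\bibitem{Kro} J.~Krone, \emph{On projections in power series spaces and the existence of bases}, Proc. Amer. Math. Soc. \textbf{105} (1989), 350--355.

\bibitem{MV} R.~Meise, D.~Vogt, \emph{Introduction to Functional Analysis}, Clarendon Press, Oxford, 1997.

\bibitem{MM} V.~A.~Mikhailets, A.~A.~Murach, \emph{Interpolation Hilbert spaces between Sobolev spaces}, Results Math. \textbf{67} (2015), 135--152.

\bibitem{Mit} B.~S.~Mityagin, \emph{Equivalence of bases in Hilbert scales}, Studia Math. \textbf{37} (1971), 111--137 (Russian).

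\bibitem{MH} B.~S.~Mityagin, G.~M.~Henkin, \emph{Linear problems of complex analysis}, Russian Math. Surveys \textbf{26} (1971), no.~4, 99--164.

\bibitem{Ovc} V.~I.~Ovchinnikov, \emph{The method of orbits in interpolation theory}, Math. Rep. \textbf{1} (1984), no.~2, 349--515.

\bibitem{Pel} A.~Pe{\l}czy\'nski, \emph{Problem 37}, Studia Math. \textbf{38} (1970), 476.

\bibitem{Vogt} D.~Vogt, \emph{Expos\'e on a paper of Dronov and Kaplitskii}, arXiv:2003.01072.

\bibitem{ZM} N.~M.~Zobin, B.~S.~Mityagin, \emph{Examples of nuclear linear metric spaces without a basis}, Funct. Anal. Appl. \textbf{8} (1974), 304--313.

\end{thebibliography}

\end{document}
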